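\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sna}{s_{\mathrm{na}}}
\newcommand{\sad}{s_{\mathrm{ad}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Where Relaxation Starts to Help:\\ The Soundness Threshold Between RLDCs and LDCs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally decodable code (LDC) lets one recover any message symbol from a few queries to a corrupted codeword. In a relaxed LDC (RLDC) the decoder may also give up. Two recent works show that a $q$-query RLDC over an alphabet $\Sigma$ is already an LDC once its soundness error $s$ is small. Grigorescu, Kumar, Manohar and Mon \cite{GKMM25} prove this for linear codes with $s<|\Sigma|^{-\lfloor q/2\rfloor}$. Cheng, Li and Mao \cite{CLM26} prove it for arbitrary codes with a nonadaptive, perfectly complete decoder and $s<|\Sigma|^{-q}$.

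We locate the threshold for arbitrary codes. An RLDC with completeness $c$ is a $q$-query LDC if its decoder is nonadaptive and $s<c^2|\Sigma|^{-\lfloor q/2\rfloor}$, or adaptive and $s<c^2|\Sigma|^{-(q-1)}$. For $c=1$ and binary messages, we show that the first bound is exactly optimal for every odd $q$ and every alphabet. For even $q$ we raise it to within a factor $1+O_\Sigma(q^{-1/2})$ of optimal. The second bound is optimal up to a factor independent of $q$, so adaptivity doubles the exponent. At the standard error $s=1/3$, five is the least number of queries at which a binary linear RLDC can fail to be an LDC; the previous bounds were $4$ and $15$.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}
An error-correcting code protects a message against noise, but ordinary decoding reads the whole received word even when only one symbol is wanted. Locally decodable codes, formalized by Katz and Trevisan \cite{KT00}, recover one symbol from a few queries. We describe binary codes in this introduction and treat all finite alphabets in the body of the paper. We write $\Delta$ for Hamming distance.

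\begin{definition}[Binary LDCs]\label{def:ldc}
A code $C:\{0,1\}^k\to\{0,1\}^n$ is a \emph{$(q,r,\varepsilon)$-LDC} if some randomized $q$-query algorithm $\Dec$ satisfies $\Pr[\Dec^w(i)\ne b_i]\le\varepsilon$ for all messages $b$, all $i\in[k]$ and all words $w$ with $\Delta(w,C(b))\le rn$.
\end{definition}

We say that the codes of a family are \emph{$q$-query LDCs} if the radius $r$ and the advantage $1/2-\varepsilon$ are positive constants independent of $k$. A locally correctable code (LCC) is defined in the same way, with codeword symbols as the targets.

For constant $q\ge3$, the shortest known LDCs have superpolynomial length \cite{Yek08,Efr12}, while the known lower bound is $n\ge\widetilde\Omega(k^{q/(q-2)})$ \cite{KW04,AGKM23,BHKL24,JM24}. Ben-Sasson, Goldreich, Harsha, Sudan and Vadhan \cite{BGHSV06} showed that nearly linear length is possible if the decoder may answer $\bot$ on corrupted words.

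\begin{definition}[Binary RLDCs]\label{def:rldc}
A code $C:\{0,1\}^k\to\{0,1\}^n$ is a \emph{$(q,\delta,c,s)$-RLDC} if some randomized $q$-query algorithm $\Dec$ satisfies the following for all $b$ and $i$.
\begin{enumerate}
\item \textbf{(Completeness)} $\Pr[\Dec^{C(b)}(i)=b_i]\ge c$.
\item \textbf{(Soundness)} $\Pr[\Dec^{w}(i)\notin\{b_i,\bot\}]\le s$ whenever $\Delta(w,C(b))\le\delta n$.
\end{enumerate}
The RLDC is \emph{nonadaptive} if the query positions do not depend on the answers.
\end{definition}

The optimal length of binary RLDCs is now known to be $k^{1+\Theta(1/q)}$ \cite{BGHSV06,GGS26}. It is less clear when an RLDC is really different from an LDC. Over a large constant alphabet, three queries already separate the two notions \cite{GMWZ25}. Over the binary alphabet, they coincide for two queries \cite{BBC+23}, and for three queries if the code is linear \cite{GKMM25}. The latter paper also gives a linear $15$-query RLDC that is not an LDC, and asks for the least number of queries at which this can happen.

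The answer depends on the soundness error, since RLDCs with small enough error are LDCs \cite{GKMM25,CLM26}. In this paper we determine how small it has to be.

\subsection{Our results}
The following two results are our starting point.

\begin{theorem}[\cite{GKMM25,CLM26}]\label{thm:prior}
Let $C$ be a binary $(q,\delta,1,s)$-RLDC.
\begin{enumerate}
\item If $C$ is linear and $s<2^{-\lfloor q/2\rfloor}$, then $C$ is a $q$-query LDC \cite{GKMM25}.
\item If $C$ is nonadaptive and $s<2^{-q}$, then $C$ is a $(q,r,s2^{q-1}+rq/\delta)$-LDC for small $r$ \cite{CLM26}.
\end{enumerate}
\end{theorem}

The first part extends to completeness $c$ when $s+3(1-c)<2^{-\lfloor q/2\rfloor}$ \cite{GKMM25}. Neither threshold was known to be tight. We first show that arbitrary codes obey the linear threshold, and that any constant completeness costs only a constant factor.

\begin{theorem}[Binary case of Theorem \ref{thm:na}]\label{thm:intro-na}
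Every nonadaptive binary $(q,\delta,c,s)$-RLDC is, for every $r>0$, a
\[
\Bigl(q,\ r,\ \tfrac12\bigl(1-c+\sqrt{s2^{\lfloor q/2\rfloor}}\bigr)+\tfrac{rq}{\delta}\Bigr)\text{-LDC}.
\]
In particular, it is a $q$-query LDC if $s<c^22^{-\lfloor q/2\rfloor}$.
\end{theorem}

For $c=1$, the error bound of \cite{CLM26} is smaller than ours only when $s<2^{\lfloor q/2\rfloor-2q}$.

To state the sharp results, let $\sna(q)$ be the supremum of all $s\le1$ with this property: for every $\delta>0$ there are $r,\gamma>0$ such that every nonadaptive binary $(q,\delta,1,s)$-RLDC is a $(q,r,1/2-\gamma)$-LDC. Define $\sad(q)$ in the same way, allowing adaptive decoders.

\begin{theorem}[Binary case of Corollary \ref{cor:thresholds}]\label{thm:intro-thresholds}
For every $q\ge3$,
\begin{gather*}
\sna(q)=2^{-(q-1)/2}\quad(q\text{ odd}),\qquad\quad
\frac{2^{1-q/2}}{1+\sqrt{2/(eq)}}\le \sna(q)\le 2^{1-q/2}\quad(q\text{ even}),\\
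2\cdot2^{-q}\le \sad(q)\le 8\cdot 2^{-q}.
\end{gather*}
The upper bounds come from codes that are not LDCs with any constant number of queries. In the nonadaptive case these codes are linear.
\end{theorem}

For every even $q$ this improves the threshold of \cite{GKMM25} even for linear codes. It also shows that Theorem \ref{thm:intro-na} is false for adaptive decoders when $q\ge7$. Linear codes never need adaptivity \cite{Gol24}, \cite[Theorem 3]{GKMM25}, so here nonlinear codes are provably more powerful. Since $\sna(4)\ge1/(2+\sqrt{2/e})>0.349$ and $\sna(5)=1/4$, we can answer \cite[Question 2]{GKMM25} at the standard error $1/3$.

\begin{corollary}
For $q\le4$, every binary $(q,\delta,1,1/3)$-RLDC that is linear or nonadaptive is a $q$-query LDC. There are binary linear $(5,\delta,1,1/3)$-RLDCs with constant $\delta$ that are not LDCs with any constant number of queries.
\end{corollary}

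All our implications also hold from relaxed LCCs (RLCCs) to LCCs. They give new length lower bounds as well, such as $n\ge\widetilde\Omega(k^3)$ for all nonadaptive binary $3$-query RLDCs with $c=1$ and constant $s<1/2$.

We do not determine the exact threshold for even $q$, or the constant in $\sad(q)$. Theorem \ref{thm:ad-sharp} narrows the latter gap to a factor $2+o(1)$, and to $1+o(1)$ over every larger alphabet, if the LDC may make a larger constant number of queries. Our separating codes have exponential length, so they say nothing about optimal block lengths.

\subsection{Techniques overview}
\paragraph{Summary of techniques in \cite{GKMM25,CLM26}.}
Following \cite{KT00}, both papers call a coordinate \emph{heavy} if it is queried unusually often, and \emph{light} otherwise. An adversary can rewrite all heavy coordinates, but can rarely spoil a light query. So it suffices to show that the light queries reveal $b_i$. If they do not, one must fool the relaxed decoder by rewriting the heavy coordinates. In \cite{GKMM25} these are copied from a random codeword, and a dimension count gives $2^{-\lfloor q/2\rfloor}$. In \cite{CLM26} they are replaced by uniform bits, which works without linearity but gives only $2^{-q}$.

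\paragraph{Splicing along a hard distribution.}
A nonlinear code has no natural random codeword to copy from. We obtain one from the minimax theorem. If $C$ is not an LDC, then there are message distributions $\mu_0,\mu_1$ with $b_i=0$ and $b_i=1$, respectively, that light queries cannot tell apart. Take the light coordinates from $\mu_0$ and the heavy ones from $\mu_1$. The decoder then behaves as if its heavy view $X$ and light view $Y$ were drawn \emph{independently} from $\mu_1$. Such a pair lies in the support of the true joint law with probability at least $2^{-I(X;Y)}$, where the mutual information is in bits. One of the two views has at most $\lfloor q/2\rfloor$ bits, so $I(X;Y)\le\lfloor q/2\rfloor$. For a decision tree, we instead cover the accepting inputs by $2^{q-1}$ rectangles, as in communication complexity.

\paragraph{A second attack.}
For even $q$, splicing falls short of $2^{1-q/2}$ only when $X$ and $Y$ both have $q/2$ bits and $Y$ nearly determines $X$. In that case the light coordinates predict each heavy coordinate. Resampling the heavy coordinates from these predictions then does much better than splicing, and we mix the two attacks.

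\paragraph{The separating codes.}
We put a Hadamard table in front of many copies of a short code that is not an LDC. The decoder uses self-correction \cite{BLR93} to compare the table with the short code, as in Hadamard-based proofs of proximity \cite{BGHSV06,BHLM09}. One table query is shared by $t$ comparisons, in the spirit of \cite{ST00}. Each comparison is shifted in the target direction by a random amount, so the same queries both test and decode. This gives error about $2^{-t}$ with $2t+1$ queries. An adaptive decoder can replace its $t$ queries to the short code by a lookup of the precomputed result.

\subsection{Outline of the Paper}
Section \ref{sec:pre} contains notation and the minimax lemma. Sections \ref{sec:na} and \ref{sec:ad} treat nonadaptive and adaptive decoders. Section \ref{sec:sep} constructs the separating codes, and Section \ref{sec:lb} derives length lower bounds.

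\section{Preliminaries}\label{sec:pre}
\subsection{Basic notation}
Codes are maps $C:\Lambda^k\to\Sigma^n$ with $|\Lambda|,|\Sigma|\ge2$, and Definitions \ref{def:ldc} and \ref{def:rldc} apply unchanged. We always assume $\delta>0$ and write
\[
m:=|\Sigma|,\qquad \kappa:=1-1/|\Lambda|\ge1/2 .
\]
Thus $\kappa$ is the error of a random guess. Entropy $\Ent$ and mutual information $I$ use natural logarithms from now on, and $x_+=\max(x,0)$.

Let $U$ be the uniform distribution on $\Sigma$. For a distribution $P$ on $\Sigma$, Pinsker's inequality says $\ln m-\Ent(P)\ge\frac12\|P-U\|_1^2$. The positive and negative parts of $P-U$ have equal mass. Hence, for every $x\in\Sigma$,
\begin{equation}\label{eq:pinsker}
\Ent(P)\le\ln m-\|P-U\|_2^2,\qquad \Ent(P)\le\ln m-2\,(P(x)-1/m)^2 .
\end{equation}

\subsection{Smooth algorithms and the minimax principle}
A $q$-query algorithm is a distribution over decision trees of depth at most $q$. A nonadaptive one is a distribution over \emph{tests} $(Q,f)$, where $|Q|\le q$ and the output on $w$ is $f(w|_Q)$. An algorithm is \emph{$K$-smooth} if, on every codeword, it queries each fixed coordinate with probability at most $K/n$.

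For an index $i$, a \emph{separated pair} consists of two message distributions $\mu_0,\mu_1$ under which $b_i$ is constant, with values $a_0\ne a_1$. The \emph{gap} of an accept/reject algorithm is the absolute difference of its acceptance probabilities on $C(b)$ for $b\sim\mu_0$ and for $b\sim\mu_1$.

\begin{lemma}\label{lem:minimax}
Let $\mathcal A$ be the class of $K$-smooth $q$-query algorithms, or the class of nonadaptive ones.
\begin{enumerate}
\item[(a)] Suppose that for every $i$ and every message distribution $\mu$, some algorithm in $\mathcal A$ computes $b_i$ from $C(b)$, $b\sim\mu$, with error at most $\varepsilon$. Then $C$ is a $(q,r,\varepsilon+Kr)$-LDC for every $r$.
\item[(b)] Suppose that for every $i$ and every separated pair, some algorithm in $\mathcal A$ has gap at least $\gamma$. Then $C$ is a $\bigl(q,r,\kappa-\frac{\gamma}{3|\Lambda|}+Kr\bigr)$-LDC for every $r$.
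\end{enumerate}
\end{lemma}

\begin{proof}
(a) The algorithms in $\mathcal A$ with outputs in $\Lambda$ form a polytope, and the error is bilinear in the algorithm and $\mu$. By von Neumann's minimax theorem, one algorithm has error at most $\varepsilon$ on every codeword. Its runs on $C(b)$ and on $w$ agree unless the first run queries a corrupted coordinate. This has probability at most $Kr$.

(b) Given $\mu$, let $a_0,a_1$ be the two most likely values of $b_i$, with probabilities $p_0\ge p_1$. Guessing $a_0$ succeeds with probability $p_0$. If $p_1>0$, choosing between $a_0$ and $a_1$ with the distinguisher for the two conditional distributions succeeds with probability at least $(1+\gamma)p_1$. Since $p_0+(|\Lambda|-1)p_1\ge1$, the better strategy succeeds with probability at least
\[
\frac{1+\gamma}{|\Lambda|+\gamma}\ge\frac1{|\Lambda|}+\frac{\gamma}{3|\Lambda|}.
\]
Now apply (a).
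\end{proof}

Here and in Sections \ref{sec:na} and \ref{sec:ad}, we only use that the target $b_i$ is a function of the message. Taking the target to be a codeword symbol, with $\kappa=1-1/m$, gives the corresponding statements for RLCCs and LCCs.

\section{From Nonadaptive RLDCs to LDCs}\label{sec:na}
We prove two theorems. The first covers all $q$ and $c$, and the second raises its threshold for even $q$.

\begin{theorem}[Theorem \ref{thm:intro-na} for any alphabets]\label{thm:na}
Let $C:\Lambda^k\to\Sigma^n$ be a nonadaptive $(q,\delta,c,s)$-RLDC. For every $r>0$, it is a $(q,r,\varepsilon)$-LDC with
\[
\varepsilon=\kappa\Bigl(1-c+\sqrt{s\,m^{\lfloor q/2\rfloor}}\Bigr)+\frac{rq}{\delta}.
\]
\end{theorem}

\begin{theorem}\label{thm:even}
Let $q$ be even, and let $C:\Lambda^k\to\Sigma^n$ be a nonadaptive $(q,\delta,1,s)$-RLDC with
\[
s<\theta(q,m):=\frac{m^{1-q/2}}{1+\sqrt{m(m-1)/(eq)}} .
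\]
For every $r>0$, it is a $\bigl(q,\,r,\,\kappa-\frac{\theta(q,m)-s}{3qm|\Lambda|}+\frac{2rq}{\delta}\bigr)$-LDC.
\end{theorem}

Note that $\theta(q,m)>m^{-q/2}$ for all even $q$ and all $m\ge2$.

\paragraph{Heavy and light coordinates.}
Fix $i$, and let $(Q,f)$ be the random test of the relaxed decoder. Put
\[
H:=\{j:\Pr[j\in Q]>q/(\delta n)\},\qquad L:=[n]\setminus H .
\]
Since $|Q|\le q$, we have $|H|\le\delta n$. Soundness therefore applies to every word that agrees with $C(b)$ on $L$. The \emph{splice of $b'$ into $b$} is the word equal to $C(b')$ on $H$ and to $C(b)$ on $L$.

The next lemma says that a test which is rarely fooled by splicing has an informative light view.

\begin{lemma}\label{lem:splice}
Let $(A,X,Y)$ be random variables with finite ranges, where $A\in\Lambda$ and one of $X,Y$ takes at most $M$ values. Let $(A',X',Y')$ be an independent copy, and let $f(x,y)\in\Lambda\cup\{\bot\}$. Define
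\[
\err(y):=1-\max_a\Pr[A=a\mid Y=y],\qquad
\sigma:=\Pr\bigl[A'\ne A,\ f(X',Y)\notin\{A,\bot\}\bigr].
\]
Then $\E[\err(Y)]\le\kappa\Pr[f(X,Y)\ne A]+\sqrt{\kappa M\sigma}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:na}]
Fix $i$ and a message distribution $\mu$. Consider the algorithm that samples $(Q,f)$, reads only $Q\cap L$, and outputs the most likely value of $b_i$ under $\mu$ given what it read. It is $(q/\delta)$-smooth.

For each test, apply Lemma \ref{lem:splice} with $b\sim\mu$ and
\[
A=b_i,\qquad X=C(b)|_{Q\cap H},\qquad Y=C(b)|_{Q\cap L},\qquad M=m^{\lfloor q/2\rfloor}.
\]
By completeness, $\Pr[f(X,Y)\ne A]$ averages to at most $1-c$ over the tests. Let $b'\sim\mu$ be independent of $b$. By soundness for the splice of $b'$ into $b$, the average of $\sigma$ is at most $s\Pr[b_i'\ne b_i]\le\kappa s$. By concavity of the square root, our algorithm has error at most $\kappa(1-c)+\kappa\sqrt{Ms}$. Lemma \ref{lem:minimax}(a) completes the proof.
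\end{proof}

\subsection{Proof of Lemma \ref{lem:splice}: Splicing two independent samples}
\begin{proof}
Let $\pi(x,y):=\Pr[X=x,\,Y=y,\,A=f(x,y)]$ and $D:=\sum_{x,y}\pi(x,y)\err(y)$. Since $\err\le\kappa$, we have $\E[\err(Y)]\le D+\kappa\Pr[f(X,Y)\ne A]$. It remains to show that $\sigma\ge D^2/(\kappa M)$.

Suppose $f(x,y)\ne\bot$, and put $p=\Pr[A=f(x,y)\mid Y=y]$. Then $\err(y)\le1-p$ and $\pi(x,y)\le p\Pr[Y=y]$. Using $4p(1-p)\le1$, we get
\begin{equation}\label{eq:two}
\Pr[Y=y,\ A\ne f(x,y)]\ \ge\ \max\bigl\{\Pr[Y=y]\,\err(y),\ \ 4\pi(x,y)\err(y)^2\bigr\}.
\end{equation}

\emph{Case 1: $Y$ takes at most $M$ values.} The event that $Y'=Y$ and $f(X',Y')=A'\ne A$ is counted in $\sigma$. Use the first bound in \eqref{eq:two}, then $\Pr[Y=y]\ge\sum_x\pi(x,y)\err(y)/\kappa$, then Cauchy--Schwarz:
\[
\sigma\ge\sum_{x,y}\pi(x,y)\Pr[Y=y]\,\err(y)\ge\frac1\kappa\sum_y\Bigl(\sum_x\pi(x,y)\err(y)\Bigr)^2\ge\frac{D^2}{\kappa M}.
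\]

\emph{Case 2: $X$ takes at most $M$ values.} Fix $x$. Let $\pi_a$ be the sum of $\pi(x,y)$ over all $y$ with $f(x,y)=a$, and let $a^*\in\Lambda$ maximize $\pi_a$. Put
\[
J_1=\{y:f(x,y)=a^*\},\qquad J_2=\{y:f(x,y)\notin\{a^*,\bot\}\},\qquad \pi(J)=\sum_{y\in J}\pi(x,y).
\]
If $y\in J_\ell$ and $a\ne f(x,y)$, then
\[
\Pr[X'=x,\ A'\ne a]\ge\sum_{a'\ne a}\pi_{a'}\ge\pi(J_\ell).
\]
For $\ell=1$ the last step holds because $a\ne a^*$, and for $\ell=2$ because $\pi_a\le\pi_{a^*}$. By the second bound in \eqref{eq:two} and Cauchy--Schwarz, the event $X'=x$ contributes to $\sigma$ at least
\[
\sum_{\ell=1}^2\pi(J_\ell)\sum_{y\in J_\ell}4\pi(x,y)\err(y)^2
\ge4\sum_{\ell=1}^2\Bigl(\sum_{y\in J_\ell}\pi(x,y)\err(y)\Bigr)^2
\ge2\Bigl(\sum_y\pi(x,y)\err(y)\Bigr)^2 .
\]
Summing over $x$ gives $\sigma\ge2D^2/M\ge D^2/(\kappa M)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:even}: Mixing two attacks}
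\begin{proof}
Write $q=2t$. Fix $i$ and a separated pair $\mu_0,\mu_1$, and let $\gamma$ be the largest gap of a nonadaptive $(2q/\delta)$-smooth $q$-query algorithm. By Lemma \ref{lem:minimax}(b), it suffices to prove
\begin{equation}\label{eq:goal}
s+qm\gamma\ge\theta(q,m).
\end{equation}

For a test $(Q,f)$, let $X=C(b)|_{Q\cap H}$ and $Y=C(b)|_{Q\cap L}$ with $b\sim\mu_1$. Perfect completeness gives $f=a_1$ on the support of $(X,Y)$. Call the test \emph{balanced} if $|Q\cap H|=|Q\cap L|=t$, and let $\nu$ be the probability of this event. Let $h$ be the expectation of $\Ent(X\mid Y)$ over a random balanced test, and put $z=me^{-h}$. If $\nu=0$, the first attack below already gives \eqref{eq:goal}, so assume $\nu>0$.

\paragraph{First attack.}
Splice an independent $b'\sim\mu_1$ into $b$. If also $b\sim\mu_1$, then by Jensen's inequality a given test outputs $a_1$ with probability at least
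\[
\sum_{(x,y)\in\mathrm{supp}(X,Y)}\Pr[X=x]\Pr[Y=y]\ge e^{-I(X;Y)}.
\]
For an unbalanced test, $I(X;Y)\le(t-1)\ln m$. For a balanced one, $I(X;Y)\le t\ln m-\Ent(X\mid Y)$. If instead $b\sim\mu_0$, the decoder outputs $a_1$ with probability at most $s$. The experiment reads $C(b)$ only on $Q\cap L$, so its gap is at most $\gamma$. Averaging and using convexity,
\begin{equation}\label{eq:first}
s+\gamma\ge m^{1-t}\bigl(1-\nu+\nu/z\bigr).
\end{equation}

\paragraph{Second attack.}
From now on, $Q$ is a random balanced test and $j$ is uniform in $Q\cap H$. For any message $b$, let $P_Q$ be the law of $X$ given $Y=C(b)|_{Q\cap L}$. If this value of $Y$ has probability zero, call the view \emph{impossible} and let $P_Q$ be uniform. Let $P_{Q,j}$ be the marginal of $P_Q$ at $j$, and put $\bar P_j=\E[P_{Q,j}\mid j]$. All these distributions depend on $b$.

The attack starts from $C(b)$. Independently for each heavy $j$ that occurs in a balanced test, it resamples coordinate $j$ from $\bar P_j$. Let $\omega(b,Q)$ be the probability that the new symbols on $Q\cap H$ form a string in the support of $P_Q$. When they do, the test outputs $a_1$ unless the view is impossible. Jensen's inequality gives
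\[
\ln\omega(b,Q)\ge\sum_xP_Q(x)\ln\frac{\prod_{j\in Q\cap H}\bar P_j(x_j)}{P_Q(x)} .
\]
Averaging over $Q$, the right side becomes $\E_Q\Ent(P_Q)-t\E_j\Ent(\bar P_j)$. By \eqref{eq:pinsker},
\begin{equation}\label{eq:phi}
0\ge\E_Q\ln\omega(b,Q)\ge\Phi(b):=\E_Q\Ent(P_Q)-t\ln m+tR(b),
\end{equation}
where
\[
R(b):=\E_j\|\bar P_j-U\|_2^2=\E_{j,Q,Q'}\ip{P_{Q,j}}{P_{Q',j}}-1/m .
\]
Here $Q'$ is an independent copy of $Q$ given $j$.

We now compare the expectations $\E_0,\E_1$ under $\mu_0,\mu_1$. Consider the algorithm that rejects outright with probability $1-\nu$, and otherwise samples $j,Q,Q'$ and reads $(Q\cup Q')\cap L$. It makes at most $2t=q$ queries. It is $(2q/\delta)$-smooth, because each of $Q,Q'$ is a random balanced test. It can accept with probability equal to any one of $\Ent(P_Q)/(t\ln m)$, $\ip{P_{Q,j}}{P_{Q',j}}$, or the indicator that the view is impossible. Therefore
\[
\nu\,|\E_0\Phi-\E_1\Phi|\le(t\ln m+t)\gamma,\qquad \nu\Pr_{b\sim\mu_0,\,Q}[\text{impossible view}]\le\gamma .
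\]
Apply soundness for $b\sim\mu_0$, then \eqref{eq:phi}, and then the fact that $\exp$ is $1$-Lipschitz on $(-\infty,0]$:
\begin{equation}\label{eq:transfer}
s\ge\nu\E_0\E_Q\omega-\gamma\ge\nu e^{\E_0\Phi}-\gamma\ge\nu e^{\E_1\Phi}-(1+t+t\ln m)\gamma\ge\nu e^{\E_1\Phi}-qm\gamma .
\end{equation}

It remains to bound $\E_1\Phi$. We have $\E_1\E_Q\Ent(P_Q)=h$. Jensen's inequality also gives
\[
\E_1\E_j\bar P_j(C(b)_j)=\E_{Q,j}\E_1P_{Q,j}(C(b)_j)\ge\exp\bigl(-\E_{Q,j}\Ent(X_j\mid Y)\bigr)\ge e^{-h}=z/m .
\]
Let $\mathbf 1_x$ be the point mass at $x$. For any distribution $P$, we have $P(x)-1/m=\ip{P-U}{\mathbf 1_x-U}$ and $\|\mathbf 1_x-U\|_2^2=1-1/m$. By Cauchy--Schwarz, $\E_1R\ge(z-1)_+^2/(m(m-1))$.

Put $\tau=t/(m(m-1))$ and $\lambda=\sqrt{2e\tau}$. Taking $x=2\tau u^2$ in $e^x\ge ex$ shows that $e^{\tau u^2}\ge\lambda u$ for $u\ge0$. Hence
\[
e^{\E_1\Phi}\ge\frac{m^{1-t}}{z}\,e^{\tau(z-1)_+^2}\ge\lambda m^{1-t}\,\frac{z-1}{z},
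\]
and \eqref{eq:transfer} becomes
\begin{equation}\label{eq:second}
s+qm\gamma\ge\lambda m^{1-t}\bigl(\nu-\nu/z\bigr).
\end{equation}

\paragraph{Combining the attacks.}
Adding $\lambda$ times \eqref{eq:first} to \eqref{eq:second} gives $(1+\lambda)(s+qm\gamma)\ge\lambda m^{1-t}$. Since $\theta(q,m)=m^{1-t}\lambda/(1+\lambda)$, this is \eqref{eq:goal}.
\end{proof}

\section{From Adaptive RLDCs to LDCs}\label{sec:ad}
We now allow adaptive decoders. The first theorem preserves the number of queries. The second gains a factor of almost $m$ in the threshold when $q$ is large, at the price of more queries.

\begin{theorem}\label{thm:ad}
Let $C:\Lambda^k\to\Sigma^n$ be a $(q,\delta,c,s)$-RLDC with $\gamma:=c^2m^{1-q}-s>0$. For every $r>0$, it is a $\bigl(q,\,r,\,\kappa-\frac{\gamma}{3|\Lambda|}+\frac{2m^{q-1}r}{\delta}\bigr)$-LDC.
\end{theorem}

\begin{theorem}\label{thm:ad-sharp}
Put $\eta=m/q+m\sqrt{(\ln m)/q}$. Let $C:\Lambda^k\to\Sigma^n$ be a $(q,\delta,1,s)$-RLDC with $s<m^{2-q}/(1+\eta)$. Then $C$ is a $(q',r,\kappa-\gamma)$-LDC for some $q',r,\gamma>0$ depending only on $q,m,|\Lambda|,\delta,s$.
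\end{theorem}

\paragraph{Heavy and light coordinates.}
Fix $i$, and let $T$ be the random tree of the relaxed decoder. We pad it to a complete $m$-ary tree of depth $q$, which has $N\le2m^{q-1}$ internal nodes. As in \cite{DGL23}, we count queries on all branches. Let $p_j$ be the probability that coordinate $j$ appears anywhere in $T$, and put
\[
H:=\{j:p_j>N/(\delta n)\},\qquad L:=[n]\setminus H .
\]
Since $\sum_jp_j\le N$, we again have $|H|\le\delta n$.

\begin{proof}[Proof of Theorem \ref{thm:ad}]
Fix a separated pair. The \emph{splicing algorithm} samples $T$ and $b'\sim\mu_1$. It runs $T$, answering heavy queries from $C(b')$ and light queries from its input $C(b)$, and accepts if the output is $a_1$. It makes at most $q$ queries and is $(N/\delta)$-smooth. For $b\sim\mu_0$ it accepts with probability at most $s$.

Now let $b\sim\mu_1$ and fix $T$. For a node $u$ at depth $q-1$, consider the words that reach $u$ and then produce $a_1$. This set is an intersection of conditions on single coordinates, so it is a product $X_u\times Y_u\subseteq\Sigma^H\times\Sigma^L$. These $m^{q-1}$ sets are disjoint. Put
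\[
\pi_u=\Pr[C(b)\in X_u\times Y_u],\qquad \beta_u=\Pr[C(b)|_L\in Y_u]\ge\pi_u .
\]
Since also $\Pr[C(b')|_H\in X_u]\ge\pi_u$, the acceptance probability given $T$ is at least
\begin{equation}\label{eq:rect}
\sum_u\pi_u\beta_u\ge\sum_u\pi_u^2\ge m^{1-q}\Bigl(\sum_u\pi_u\Bigr)^2 .
\end{equation}
By completeness, $\E_T\sum_u\pi_u\ge c$. So the acceptance probability is at least $c^2m^{1-q}$, and Lemma \ref{lem:minimax}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ad-sharp}]
If $n<q$, we can read the whole word and take $r<1/q$. So we may assume that no path of $T$ repeats a query. Fix a separated pair. We will find an algorithm that accepts with probability at most $s$ under $\mu_0$ and at least $m^{2-q}/(1+\eta)$ under $\mu_1$. Its query complexity and smoothness will be bounded in terms of $q,m,\delta$. Lemma \ref{lem:minimax}(b) then proves the theorem.

Given $T$ and $b\sim\mu_1$, let $Z$ be the restriction of $C(b)$ to the light coordinates that appear in $T$. For each value $z$ of positive probability, choose a node at depth $q-1$ that is most likely to be reached given $Z=z$. Extend it to a leaf that has positive probability given $Z=z$. We call the resulting path the \emph{guessed path}. It ends with output $a_1$ and agrees with $z$ on its light queries. For other values of $z$ there is no guessed path. Let $\rho_T$ be the probability that the chosen node is the one reached by $C(b)$, and let $\rho=\E_T\rho_T$.

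\emph{Case 1: $\rho\le(1+\eta)/m$.} We use the splicing algorithm. Fix $T$ and omit the nodes with $\pi_u=0$. Write $\Pr[u,z]$ for the probability that $C(b)$ reaches $u$ and $Z=z$. By perfect completeness, $\pi_u=\sum_z\Pr[u,z]$ and $\sum_u\pi_u=1$. The values $z$ with $\Pr[u,z]>0$ have total probability at most $\beta_u$. So Cauchy--Schwarz gives
\[
\sum_u\frac{\pi_u^2}{\beta_u}\le\sum_u\sum_z\frac{\Pr[u,z]^2}{\Pr[z]}\le\sum_z\max_u\Pr[u,z]=\rho_T .
\]
A second application gives $\rho_T\sum_u\pi_u\beta_u\ge(\sum_u\pi_u^{3/2})^2\ge m^{1-q}$. By \eqref{eq:rect} and convexity, the acceptance probability under $\mu_1$ is at least $m^{1-q}/\rho\ge m^{2-q}/(1+\eta)$.

\emph{Case 2: $\rho>(1+\eta)/m$.} For fixed $b$, let $v_j$ be the probability over $T$ that the guessed path queries $j$. Let $\bar P_j$ be the law of the answer that the path gives to $j$, conditioned on this event. For $b$ in the support of $\mu_1$ we have $\sum_jv_j=q$. A correct guess gives the true answers to the first $q-1$ queries, so
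\[
\frac1q\E_{b\sim\mu_1}\sum_jv_j\bar P_j(C(b)_j)\ge\frac{q-1}{q}\rho\ge\rho-\frac1q\ge\frac1m+\sqrt{\frac{\ln m}{q}} .
\]
By \eqref{eq:pinsker} and convexity,
\begin{equation}\label{eq:entropy}
\E_{b\sim\mu_1}\sum_jv_j\Ent(\bar P_j)\le(q-2)\ln m .
\end{equation}

Put $J=\lceil N\ln m/\ln(1+\eta)\rceil$. We rewrite each heavy coordinate $j$ of $C(b)$ independently, as follows. Sample $J$ trees conditioned on containing $j$. Take the first one whose guessed path queries $j$, and use the answer on that path. If there is none, use a uniform symbol. The new symbol has law
\[
(1-\xi_j)\bar P_j+\xi_jU,\qquad \xi_j=(1-v_j/p_j)^J .
\]
Since $x(1-x)^J\le1/J$ on $[0,1]$, we have $\sum_{j\in H}v_j\xi_j\le N/J$.

Our algorithm runs a fresh tree $T$ on the rewritten word and accepts if the output is $a_1$. Under $\mu_0$ it accepts with probability at most $s$. Under $\mu_1$ it accepts whenever the rewritten symbols agree with the guessed path of $T$. For fixed $b$, concavity of the logarithm shows that the average over $T$ of the log-probability of this event is at least
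\[
-\sum_{j\in H}v_j\bigl((1-\xi_j)\Ent(\bar P_j)+\xi_j\ln m\bigr)\ge-\sum_jv_j\Ent(\bar P_j)-\ln(1+\eta).
\]
By \eqref{eq:entropy} and Jensen's inequality, it accepts with probability at least $m^{2-q}/(1+\eta)$.

The algorithm generates a heavy symbol only when $T$ asks for it. So it makes at most $q(1+JN)$ queries, all of them light. It reads a light coordinate $\ell$ with probability at most
\[
p_\ell+J\sum_{j\in H}p_j\Pr[\ell\in T\mid j\in T]\le(1+JN)p_\ell .
\]
Thus it is $\bigl((1+JN)N/\delta\bigr)$-smooth.
\end{proof}

\section{RLDCs That Are Not LDCs}\label{sec:sep}
In this section messages are binary and $\Sigma=\ZZ_m$. We use the lower bound of Katz and Trevisan \cite{KT00} in the following form. For fixed $q,\Sigma$ and $r,\gamma>0$, any family of $(q,r,1/2-\gamma)$-LDCs $\{0,1\}^k\to\Sigma^n$, adaptive or not, has $n/k\to\infty$ as $k\to\infty$.

\begin{theorem}\label{thm:sep}
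For all $m\ge2$, $t\ge1$ and $\eta>0$, there are $\delta>0$ and two families of codes $C_k,C_k'$ with $k$-bit messages and alphabet $\ZZ_m$ such that:
\begin{enumerate}
\item $C_k$ is a nonadaptive $(2t+1,\delta,1,m^{-t}+\eta)$-RLDC, and it is linear if $m=2$.
\item $C'_k$ is an adaptive $(q,\delta,1,m^{-t}+\eta)$-RLDC, where $q=t+2$ if $m\ge3$ and $q=t+3$ if $m=2$.
\item For any fixed $q',r,\gamma>0$ and all large $k$, neither code is a $(q',r,1/2-\gamma)$-LDC.
\end{enumerate}
\end{theorem}

\paragraph{The short code and the table.}
Let $G=\ZZ_m^k$ and $\epsilon=\eta/(2t\sqrt m)$. Choose a list $S$ of $O_{m,\epsilon}(k)$ elements of $G$ such that $|\E_{g\in S}\chi(g)|\le\epsilon$ for every nontrivial character $\chi$. A random list works, by Hoeffding's inequality and a union bound \cite{AR94}. The \emph{short code} is $B(b)=(\ip gb)_{g\in S}$. The \emph{table} of $b$ is the function $x\mapsto\ip xb$ on $G$.

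\paragraph{The test.}
Let $F:G\to\ZZ_m$ be a possibly corrupted table, and let $e_i$ be the $i$-th unit vector. Choose $x\in G$, $g_1,\dots,g_t\in S$ and $\beta\in\ZZ_m^t\setminus\{0\}$ uniformly and independently. Define $u,v\in\ZZ_m^t$ by
\[
u_j=F(x+g_j+\beta_je_i)-F(x),\qquad v_j=\ip{g_j}{b}.
\]
The \emph{verdict} is $0$ if $u-v=0$, it is $1$ if $u-v=\beta$, and it is $\bot$ otherwise. For the true table, $u-v=b_i\beta$, so the verdict is $b_i$.

\begin{lemma}\label{lem:test}
For every $F$, $b$ and $i$, the verdict is $1-b_i$ with probability at most $m^{-t}+t\epsilon\sqrt m$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Let $C_k(b)$ be the table followed by $km^k$ copies of $B(b)$. The decoder runs the test and reads each $v_j$ from a random copy. It makes $t+1$ queries to the table and $t$ queries to the copies. The copies fill at least half of the word, so each of the last $t$ queries is corrupted with probability at most $2\delta$. By Lemma \ref{lem:test}, the soundness error is at most $m^{-t}+\eta/2+2t\delta$.

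For $C_k'$, note that the verdict depends only on $(g_1,\dots,g_t,\beta,u)$ and $b$, and not on $i$. Let $C'_k(b)$ be the table followed by $km^k$ copies of the list of verdicts for all tuples $(g_1,\dots,g_t,\beta,u)$. A verdict occupies one symbol if $m\ge3$, and two symbols if $m=2$. The decoder computes $u$ with $t+1$ queries, then reads the verdict from a random copy. At most a $4\delta$ fraction of the stored verdicts are corrupted. The copy and $(g_1,\dots,g_t,\beta)$ are uniform, and $u$ has $m^t$ possible values. So the verdict read is corrupted with probability at most $4m^t\delta$. Taking $\delta=\eta/(8m^t)$ proves the first two claims.

For the third claim, suppose that one of the codes is a $(q',r,1/2-\gamma)$-LDC, where $k\ge2/r$. Let $w$ differ from $B(b)$ in at most an $r/(2t)$ fraction of positions. Form a word whose table is zero and whose second part is computed from $w$ in place of $B(b)$. The table is at most a $1/k$ fraction of this word. A random symbol of the second part depends on at most $t$ positions of $w$, each uniformly distributed. Hence the word is within relative distance $1/k+r/2\le r$ of the encoding of $b$, and each query to it costs at most $t$ queries to $w$. It follows that $B$ is a $(tq',r/(2t),1/2-\gamma)$-LDC of length $O(k)$. This contradicts \cite{KT00} for large $k$.
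\end{proof}

\subsection{Proof of Lemma \ref{lem:test}: Soundness against an arbitrary table}
\begin{proof}
Let $f(x)=F(x)-\ip xb$ and $d_j=f(x+g_j+\beta_je_i)-f(x)$. Then $u-v=d+b_i\beta$, so the verdict is $1-b_i$ exactly when $d=(1-2b_i)\beta$.

For $a\in\ZZ_m$, let $p_a=\Pr_x[f(x)=a]$ and $\phi_a(x)=\Pr_{g\in S}[f(x+g)=a]$. Averaging over shifts by $S$ multiplies each nontrivial Fourier coefficient by a number of modulus at most $\epsilon$. By Parseval's identity, $\E_x(\phi_a(x)-p_a)^2\le\epsilon^2p_a$. Therefore
\[
\E_x\sum_a|\phi_a(x)-p_a|\le\epsilon\sum_a\sqrt{p_a}\le\epsilon\sqrt m .
\]
Given $x$ and $\beta$, the values $f(x+g_j+\beta_je_i)$ are independent, with laws $(\phi_a(x+\beta_je_i))_a$. Each point $x+\beta_je_i$ is uniform in $G$. So we may replace these $t$ values by independent samples from $(p_a)_a$, changing any probability by at most $t\epsilon\sqrt m$.

After this replacement, $d$ is independent of $\beta$, and $\Pr[d=0]=\sum_ap_a^{t+1}\ge m^{-t}$. The vector $(1-2b_i)\beta$ is uniform among the $m^t-1$ nonzero vectors. Thus
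\[
\Pr[d=(1-2b_i)\beta]=\frac{\Pr[d\ne0]}{m^t-1}\le\frac{1-m^{-t}}{m^t-1}=m^{-t}.\qedhere
\]
\end{proof}

\subsection{The thresholds}
Define $\sna(q,m)$ and $\sad(q,m)$ as in the introduction, for codes $\{0,1\}^k\to\Sigma^n$ with $|\Sigma|=m$. Theorems \ref{thm:na}, \ref{thm:even} and \ref{thm:ad} give the lower bounds below, and Theorem \ref{thm:sep} gives the upper bounds.

\begin{corollary}\label{cor:thresholds}
For all $q\ge3$ and $m\ge2$,
\begin{gather*}
\sna(q,m)=m^{-(q-1)/2}\quad(q\text{ odd}),\qquad \theta(q,m)\le\sna(q,m)\le m^{1-q/2}\quad(q\text{ even}),\\
m^{1-q}\le\sad(q,m)\le m^{2-q}\quad(m\ge3),\qquad 2^{1-q}\le\sad(q,2)\le2^{3-q}.
\end{gather*}
\end{corollary}

If the LDC may use any constant number of queries, all these bounds remain valid. Theorem \ref{thm:ad-sharp} then shows that the adaptive threshold is $(1-o(1))m^{2-q}$ for each fixed $m\ge3$.

\begin{remark}[Local correction]
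For $m=2$, the code $C_k$ is an RLCC with the same parameters. Each of its coordinates is a linear form in $b$, and Lemma \ref{lem:test} holds with any vector in place of $e_i$. It is not an LCC, because the table contains the message bits. So five queries also separate RLCCs from LCCs at error $1/3$, where \cite{GKMM25} used $41$ queries for an error below $1/2$.
\end{remark}

\begin{remark}[The advantage in Theorem \ref{thm:ad} must be exponentially small]
Let $m=2$. Follow the table by many copies of the indicator bits of the events $(\ip{x_j}{b})_{j\le t}=v$, for all $x_1,\dots,x_t\in G$ and $v\in\{0,1\}^t$. The decoder reads the table at random $x_1,\dots,x_t$ and at $x_1+e_i$. It checks the values on $(x_1,x_2,\dots,x_t)$ and on $(x_1+e_i,x_2,\dots,x_t)$ against the indicators. If both checks pass, it outputs $F(x_1)+F(x_1+e_i)$. This uses $q=t+3$ queries, and the soundness error is at most $2^{t+2}\delta$, which can be arbitrarily small.

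Now set to zero the table and all indicators of linearly dependent tuples, an $o(1)$ fraction of the word. For uniform $b$, each remaining bit is $1$ with probability $2^{-t}$. So any $q$-query decoder sees only zeros with probability at least $1-q2^{-t}$, and its advantage is at most $8q2^{-q}$.
\end{remark}

\begin{remark}[Some loss in Theorem \ref{thm:even} is necessary]
For $q=2$ and large alphabets, the threshold is far below $m^{1-q/2}=1$, as the standard line-versus-point test shows. Let $\FF$ be a large field of characteristic two and $m=|\FF|^3$. Let the message bits specify a multivariate quadratic polynomial by its values on an interpolating set. List its restrictions to all lines, followed by many copies of its evaluation table. Comparing a random line through the target point with another random point on that line gives a $2$-query RLDC with error $2/(|\FF|-1)+O(\delta)$. Once the lines and the target point are erased, any two queries are independent of the target for a uniform message. Hence $\sna(2,m)=O(m^{-1/3})$ for these $m$.
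\end{remark}

\section{Lower Bounds for RLDCs}\label{sec:lb}
For constants $q\ge3$ and $r,\gamma>0$, every binary $(q,r,1/2-\gamma)$-LDC satisfies $k\le\widetilde O(n^{1-2/q})$. This is due to \cite{KW04} for even $q$, to \cite{AGKM23} for $q=3$, and to \cite{BHKL24,JM24} for all odd $q$. It covers adaptive decoders, which can be made nonadaptive at a constant-factor loss in advantage \cite{KT00}.

\begin{corollary}
Fix $q\ge3$ and constants $\delta,c,s$. A binary $(q,\delta,c,s)$-RLDC has $n\ge\widetilde\Omega(k^{q/(q-2)})$ in each of the following cases:
\begin{enumerate}
\item it is nonadaptive and $s<c^22^{-\lfloor q/2\rfloor}$;
\item it is nonadaptive, $q$ is even, $c=1$ and $s<2^{1-q/2}/(1+\sqrt{2/(eq)})$;
\item $s<c^22^{1-q}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:na}, \ref{thm:even} or \ref{thm:ad}, respectively, with a small enough constant $r$. The code is then a $(q,r,1/2-\gamma)$-LDC for a constant $\gamma>0$, and the bound above applies.
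\end{proof}

At $c=1$ and $s=1/3$, nonadaptive binary RLDCs therefore need length $\widetilde\Omega(k^3)$ with three queries and $\widetilde\Omega(k^2)$ with four. In particular, no nonadaptive binary code can match the $3$-query RLDCs of length $\widetilde O(k^2)$ in \cite{GMWZ25}. This was previously known for linear codes \cite{GKMM25}.

\end{document}
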